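\documentclass[pra,amsmath,amssymb]{revtex4}

\begin{document}
\title{Mutually Unbiased Maximally Entangled Collective Bases:\\ A Gap Linear in the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Product states in collective coordinates provide maximally entangled bases for two
particles of odd prime dimension $d$. We prove that at most $d^2-d/2+O(d^{2/3})$ such
bases can be mutually unbiased, even if each has its own collective coordinates. The best
earlier bound was $d^2-2$, and sets of $d^2-d+2$ exist. Any larger set of mutually unbiased
collective bases, entangled or not, is shown to extend to a complete one.
\end{abstract}

\maketitle

\section{Introduction}

A pure state of two $d$ dimensional particles is a {\it maximally entangled} state (MES)
when neither particle, taken alone, carries any information on it,
\begin{equation}\label{mes}
\rho_1=\rho_2=\frac{\mathbb{I}}{d}.
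\end{equation}
Orthonormal bases of the two particle space are {\it mutually unbiased} (MUB) when
$|\langle\psi|\psi'\rangle|=1/d$ for any two vectors taken from different bases. A
complete set of MUB has $d^2+1$ members \cite{wootters}. Revzen \cite{revzen} connected
the two notions for $d$ an odd prime. He introduced MUB for the relative and the center of
mass coordinates, and showed that their products are, with isolated exceptions, bases of
MES.

With this one choice of coordinates no more than $d+1$ of the resulting bases are unbiased
to each other. We allow every basis its own linear collective coordinates, which gives all
the so called stabilizer bases. Let $N(d)$ be the largest number of such bases that are
maximally entangled and mutually unbiased. A count gives $N(d)\le d^2-1$, and sets that
reach this value are optimal for the tomography of unital channels \cite{scott,vandam}.
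They exist for $d=2,3,5,7,11$ \cite{chau,scott,vandam}. It was conjectured \cite{cds} that
they exist for no other $d$, and Bamberg and Mattheus \cite{bm} recently proved this. In
the other direction, sets of $d^2-d+2$ bases are known (see section III). To our knowledge
the best published bounds are thus
\begin{equation}\label{old}
d^2-d+2\;\le\;N(d)\;\le\;d^2-2\qquad(d\ge13).
\end{equation}
They leave open whether the number of missing bases, $d^2-1-N(d)$, grows with $d$ at all.

We shall show that it grows linearly:
\begin{equation}\label{new}
N(d)\;<\;d^2-1-\frac{d+1}{2}+\big(3d^2+3d\big)^{1/3}.
\end{equation}
This determines the number of missing bases to within a factor that tends to 2. We obtain
Eq.(\ref{new}) from a completion theorem for nearly complete sets. The same argument shows
that tomography with maximally entangled collective bases, unbiased or not, requires at
least $d^2+d/2-O(d^{2/3})$ of them.

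Section II reviews collective bases and their description by lines of a finite projective
space. Section III treats the maximally entangled ones and recalls the known sets. The new
results are stated and derived in section IV, with three steps of the proof given in the
appendices. The last section says what remains open. Throughout, $d$ is an odd prime and
$\mathbb{F}$ is the field of integers modulo $d$.

\section{Mutually Unbiased Collective Bases (MUCB) - brief review}

The material of this section is standard \cite{tal,vandam,review}. For each particle let
$Z|n\rangle=\omega^n|n\rangle$ and $X|n\rangle=|n+1\rangle$, with $\omega=e^{2\pi i/d}$.
The operators
\begin{equation}
W(v)=Z_1^{v_1}Z_2^{v_2}X_1^{v_3}X_2^{v_4},\qquad v\in\mathbb{F}^4,
\end{equation}
form an orthogonal operator basis and obey
\begin{equation}\label{form}
W(u)W(v)=\omega^{[u,v]}W(v)W(u),\qquad [u,v]=u_1v_3-u_3v_1+u_2v_4-u_4v_2 .
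\end{equation}
We call the subspaces of $\mathbb{F}^4$ of dimension 1, 2 and 3 {\it points}, {\it lines}
and {\it planes}. There are $(d+1)(d^2+1)$ points. A line has $d+1$ of them and a plane
has $d^2+d+1$. Two lines {\it meet} if they share a point. The symbol $\perp$ denotes the
orthogonal complement with respect to $[\,,]$. It exchanges points with planes and takes
lines to lines. A line $L$ is {\it isotropic} if $L=L^\perp$, i.e. if the operators $W(v)$,
$v\in L$, commute. Otherwise $L$ and $L^\perp$ do not meet. The operators of the individual
particles make up such a non isotropic pair,
\begin{equation}
A=\{v:\,v_2=v_4=0\},\qquad B=A^\perp=\{v:\,v_1=v_3=0\}.
\end{equation}

By {\it collective coordinates} we mean any four operators
$\bar Z_1,\bar Z_2,\bar X_1,\bar X_2$ of the form $W(v)$ that have the commutation
relations of $Z_1,Z_2,X_1,X_2$. The relative and center of mass coordinates of
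Ref.\cite{revzen} are
\begin{equation}
\bar Z_1=Z_1^{1/2}Z_2^{-1/2},\quad \bar Z_2=Z_1^{1/2}Z_2^{1/2},\quad
\bar X_1=X_1X_2^{-1},\quad \bar X_2=X_1X_2 ,
\end{equation}
with exponents in $\mathbb{F}$. Each collective degree of freedom has $d+1$ MUB, the
eigenbases of $\bar Z_i$ and of $\bar X_i\bar Z_i^{\,b}$, $b\in\mathbb{F}$. A {\it
collective basis} is a product of two of these, one for each $i$. It is therefore the joint
eigenbasis of the operators of an isotropic line $L$. Every isotropic line occurs, since a
basis of $L$ extends to a symplectic basis of $\mathbb{F}^4$. We identify collective bases
with isotropic lines, and write MUCB for a mutually unbiased set of them.

Let $\psi$ belong to the basis $L$. For $v\in L$ the mean value $\langle W(v)\rangle$ is a
phase. For $v\notin L$ it vanishes, because $W(v)$ then fails to commute with some $W(u)$,
$u\in L$. Hence
\begin{equation}\label{proj}
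|\psi\rangle\langle\psi|=\frac{1}{d^2}\sum_{v\in L}\langle W(v)\rangle^{*}\,W(v).
\end{equation}
We note three consequences.

a. {\it Two collective bases are unbiased if and only if their lines do not meet.} If they
do not meet, Eq.(\ref{proj}) gives $|\langle\psi|\psi'\rangle|^2=1/d^2$. If they meet, both
bases diagonalize the same traceless $W(v)$, and some overlap vanishes.

b. {\it The basis $L$ consists of MES if $L$ does not meet $A$, and of product states if it
does.} Indeed, the trace over the second particle retains only the terms of Eq.(\ref{proj})
with $v\in L\cap A$. There is either one such term, and $\rho_1=\mathbb{I}/d$, or there are
$d$, and ${\rm Tr}\rho_1^2=1$. On taking complements we see that $L$ meets $A$ exactly when
it meets $B$.

c. {\it A complete set of $d^2+1$ MUCB has $d+1$ product bases and $d^2-d$ maximally
entangled ones.} Its lines partition the points, and the $d+1$ points of $A$ lie on
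different members because $A$ is not isotropic.

\section{Maximally entangled collective bases - the known sets}

A line that meets neither $A$ nor $B$ is the graph of an invertible $2\times2$ matrix $g$,
\begin{equation}
L_g=\big\{v:\;(v_1,v_3)=\xi,\;\;(v_2,-v_4)=g\xi,\;\;\xi\in\mathbb{F}^2\big\}.
\end{equation}
By Eq.(\ref{form}) it is isotropic exactly when $\det g=1$. The maximally entangled
collective bases are thus labelled by $g\in SL(2,d)$, and two of them are unbiased when
$g\xi\ne g'\xi$ for all $\xi\ne0$ \cite{vandam}.

Along with $N(d)$ we consider $T(d)$, the least number of maximally entangled collective
bases whose outcome probabilities determine every density matrix that obeys Eq.(\ref{mes}).
These density matrices are the ones that encode unital channels \cite{scott}. A set of bases
suffices exactly when its lines cover all the points outside $A$ and $B$. If they do, every
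unknown $\langle W(v)\rangle$ is measured. If $v$ is not covered, the states
$\mathbb{I}/d^2\pm\epsilon\,(W(v)+W^\dagger(v))$, with $\epsilon$ small, give the same
probabilities. Equivalently, $T(d)$ is the least size of a {\it transitive} subset of
$SL(2,d)$, one that takes any nonzero $\xi$ to any nonzero $\xi'$. There are $(d+1)(d^2-1)$
points outside $A$ and $B$, so that
\begin{equation}\label{count}
N(d)\le d^2-1\le T(d).
\end{equation}
For $d=3,5,7,11$ a subgroup of $SL(2,d)$ of order $d^2-1$ gives equality on both sides
\cite{chau,cds}. The theorem of Ref.\cite{bm} is that both inequalities are strict for
$d\ge13$.

The lower bound in Eq.(\ref{old}) is obtained as follows. Choose $\tau\in\mathbb{F}$ such
that $z^2-\tau z+1$ has no root in $\mathbb{F}$, and take
\begin{equation}\label{example}
\{g\in SL(2,d):\;{\rm Tr}\,g=\tau\}\;\cup\;\{\mathbb{I},-\mathbb{I}\}.
\end{equation}
A matrix of trace $\tau$ has no eigenvector. For any $\xi\ne0$ it is therefore determined
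by $\xi'=g\xi$, through $g\xi'=\tau\xi'-\xi$, and each of the $d^2-d$ vectors $\xi'$
independent of $\xi$ occurs. So the $d^2-d+2$ matrices of Eq.(\ref{example}) take any
$\xi\ne0$ to distinct vectors, and they give maximally entangled MUCB. By (c) this set lies
in no complete set of MUCB. Unextendible sets of this size are known, see
Refs.\cite{cdfs,kantor,szanto}, and we claim no novelty for the construction.

\section{Finite dimensional analysis - nearly complete sets}

Let $m$ be the least integer with
\begin{equation}\label{m}
\frac{(m+1)(m+2)(2m+3)}{6}\;\ge\;d^2+d ,
\end{equation}
and define the {\it gap}
\begin{equation}\label{gamma}
\gamma=\hbox{the largest even integer not exceeding }\;\frac{d+3}{2}-m .
\end{equation}
We have $m\ge2$. Since $m-1$ violates Eq.(\ref{m}), we also have $m^3/3<d^2+d$. Thus
\begin{equation}\label{range}
\frac{d+1}{2}-\big(3d^2+3d\big)^{1/3}\;<\;\gamma\;\le\;\frac{d-1}{2}.
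\end{equation}
The gap is positive when $(d-1)/2$ satisfies Eq.(\ref{m}), i.e. when $(d+2)(d+3)\ge24d$.
This holds for all $d\ge19$. Some values are
\begin{equation*}
\begin{array}{c|ccccc}
d&19&31&41&101&1009\\ \hline
m&9&13&16&30&144\\
\gamma&2&4&6&22&362
\end{array}
\end{equation*}
We assert the following for every odd prime $d$.

\medskip
\noindent{\bf I (completion).} {\it Every set of at least $d^2-\gamma$ MUCB, entangled or
not, is contained in exactly one complete set of $d^2+1$ MUCB.}

\medskip
\noindent{\bf II (maximally entangled MUCB).} $\;N(d)\le d^2-1-\gamma$.

\medskip
\noindent{\bf III (tomography).} $\;T(d)\ge d^2-1+\gamma$.

\medskip
\noindent Assertion II and Eq.(\ref{range}) give Eq.(\ref{new}). The set in
Eq.(\ref{example}) shows that I and II become false if $\gamma$ is replaced by $d-2$. Their
linear order is therefore the correct one.

The proof has two parts. The first says that the points which a nearly complete set misses,
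or covers too often, arrange themselves into lines. For a function $w$ on the points, let
$w(U)$ be its sum over the points of a subspace $U$. Let $1_L$ be the indicator function of
the line $L$. The plane $P^\perp$ contains $L$ if $P\in L^\perp$, and otherwise has one
point in common with it. Hence
\begin{equation}\label{oneline}
1_L(P^\perp)=1+d\,1_{L^\perp}(P).
\end{equation}
Call a list of lines {\it symmetric} if every $L$ occurs in it as often as $L^\perp$. By
Eq.(\ref{oneline}), the sum $w$ of the indicators of a symmetric list of $\delta$ lines obeys
\begin{equation}\label{tight}
w(P^\perp)=\delta+d\,w(P)\qquad\hbox{for all points }P.
\end{equation}
The constant function 1 obeys the same equation with $\delta=d^2+1$. For small $\delta$
there is a converse, proved in Appendix A.

\medskip
\noindent{\bf Lemma 1.} {\it Let $w$ take non negative integer values and obey
Eq.(\ref{tight}) with an integer $\delta\le(d+1)/2$. Then $w$ is the sum of the indicators of
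a symmetric list of $\delta$ lines.}

\medskip
These lines need not be isotropic, and so need not represent bases. The second part, which
is the new one, deals with this. An integer valued function $c$ on the lines will be called
a {\it weighted partition} if
\begin{equation}\label{partition}
c(L)=c(L^\perp)\quad\hbox{for all }L,\qquad\qquad\sum_Lc(L)\,1_L=1 .
\end{equation}
Negative weights are allowed. The lines with $c(L)\ne0$ are its {\it members}.

\medskip
\noindent{\bf Lemma 2.} {\it Let a weighted partition have fewer than $d^2+d$ isotropic
members. Suppose that it has a non isotropic member of weight 1 which meets no isotropic
member. Then it has at least $\gamma+2$ non isotropic members.}

\medskip
The idea is as follows. A weighted partition yields a polynomial identity over $\mathbb{F}$
in five variables (Appendix B). Each isotropic member contributes a power of a linear form,
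and each of the $n$ non isotropic pairs contributes a certain polynomial $Y$. One
differential operator of order at most $m$ annihilates all the powers. The $n$ polynomials
$Y$ turn out to have a common second derivative, so that $2n-2$ further derivatives reduce
them to a single one. That one survives as long as the total order, $m+2n-2$, does not exceed
$(d-1)/2$ (Appendix C).

\medskip
{\it Proof of I.} Let the set have $d^2+1-\delta$ lines, $0\le\delta\le\gamma+1$. They are
isotropic and no two meet. The indicator $w$ of the uncovered points is 1 minus the sum of
their indicators, so it obeys Eq.(\ref{tight}). By Eq.(\ref{range}), $\delta\le(d+1)/2$.
Lemma 1 then splits the uncovered points into a symmetric list of $\delta$ lines. Together
with the given lines these form a weighted partition with $d^2+1$ members, all of weight 1,
no two of which meet. At most $\gamma+1$ members are non isotropic, so by Lemma 2 none is. We
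thus have a complete set of MUCB. Any line made of uncovered points has $d+1>\delta$ points.
It shares two of them with one of the added lines and so coincides with it. Hence the
completion is unique. QED

\medskip
{\it Proof of II.} By I, a set of $d^2-\gamma$ maximally entangled MUCB would lie in a
complete set. By (c) the latter has only $d^2-d<d^2-\gamma$ maximally entangled members. QED

\medskip
{\it Proof of III.} Suppose that $d^2-1+\delta$ maximally entangled collective bases cover
all the points outside $A$ and $B$, with $0\le\delta\le\gamma-1$. Add $A$ and $B$ to their
lines. This gives a symmetric list $\mathcal{L}$ of $d^2+1+\delta$ lines. The function
\begin{equation}
w=\sum_{L\in\mathcal{L}}1_L-1
\end{equation}
is non negative, vanishes on $A$ and $B$, and obeys Eq.(\ref{tight}). By Lemma 1 it is the
sum of the indicators of a symmetric list $\mathcal{L}'$ of $\delta$ lines, none of which
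meets $A$ or $B$. Let $c(L)$ be the multiplicity of $L$ in $\mathcal{L}$ minus its
multiplicity in $\mathcal{L}'$. This is a weighted partition. Its member $A$ has weight 1 and
meets no other member. It has at most $d^2-1+2\delta<d^2+d$ isotropic members and at most
$2+\delta\le\gamma+1$ non isotropic ones. This contradicts Lemma 2. QED

\medskip
We add two consequences. The first identifies the sets in I. Ball, Govaerts and Storme
\cite{bgs} proved that for $d$ prime every ovoid of the parabolic quadric $Q(4,d)$ is an
elliptic quadric. In our terms, every complete set of MUCB is the Wootters--Fields set
\cite{wootters} written in some collective coordinates. Hence {\it every set of at least
$d^2-\gamma$ MUCB is part of the Wootters--Fields set in suitable collective coordinates.}

The second concerns unitary 2-designs, i.e. weighted sets of single particle unitaries $U$
over which the average of $(U\otimes U)\,O\,(U\otimes U)^\dagger$ equals the Haar average for
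every $O$. For designs made of Clifford unitaries the counting bound is $d^4-d^2$ elements
\cite{gae}. We claim that {\it every such design has at least
$d^2(d^2-1+\gamma)=d^4+d^3/2-O(d^{8/3})$ elements.}

To see this put $D(\xi)=Z^{\xi_1}X^{\xi_2}$. Up to phases the Clifford unitaries are
$D(\eta)U_g$, with $\eta\in\mathbb{F}^2$, $g\in SL(2,d)$ and
$U_gD(\xi)U_g^\dagger\propto D(g\xi)$. Let $\lambda(\eta,g)$ be their weights. For linearly
independent $\xi,\xi'$ the Haar average of $D(\xi)\otimes D(\xi')$ vanishes. The pair
$(g\xi,g\xi')$ determines $g$, so for each $g$ separately
\begin{equation}
\sum_\eta\lambda(\eta,g)\,\omega^{\det(\eta,\;g\xi+g\xi')}=0 .
\end{equation}
Every nonzero vector has the form $g\xi+g\xi'$, hence $\lambda(\eta,g)$ does not depend on
$\eta$. Next, for $\xi\ne0$ the Haar average of $D(\xi)\otimes D^\dagger(\xi)$ is
$(d^2-1)^{-1}\sum_{\xi'\ne0}D(\xi')\otimes D^\dagger(\xi')$. The matrices $g$ that occur in
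the design therefore form a transitive set. So the design has at least $d^2\,T(d)$ elements,
and III gives the claim.

\section{Concluding Remarks}

Collective coordinates turn product states into MES, but they cannot supply a nearly full
set of $d^2-1$ mutually unbiased bases of MES. The number of missing bases lies between
$d/2-O(d^{2/3})$ and $d-3$. The reason is a rigidity of MUCB: a set that lacks at most
$\gamma+1$ bases can always be completed, and a complete set must contain $d+1$ product
bases. For comparison, Weiner's completion theorem \cite{weiner}, which holds for arbitrary
MUB, restores one missing basis. In the language of finite geometry, assertion I says that
for $d$ prime every partial spread of the symplectic quadrangle $W(3,d)$, equivalently every
partial ovoid of $Q(4,d)$, of size at least $d^2-\gamma$ extends to a full one.
Ref.\cite{bm} treats the size $d^2-1$.

We have not determined $N(d)$ exactly. Lemmas 1 and 2 both stop near $d/2$, and both would
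have to be strengthened to decide by this route whether $N(d)=d^2-d+2$ for large $d$. For
$T(d)$ we have no construction that matches the lower bound. For $d=13$ and $17$ our gap is
zero, and Ref.\cite{bm} remains the stronger result. Finally, all our bounds concern
collective (stabilizer) bases in prime dimension. They do not exclude $d^2-1$ mutually
unbiased bases of MES of some other kind.

\section*{Appendix A: Decomposition into lines}

We prove Lemma 1. The use of blocking sets for such statements goes back to the work on
partial spreads in Ref.\cite{bruen}, and weighted versions are given in Ref.\cite{gs}. We
include the short argument for our case. It uses one outside result, the theorem of Blokhuis
\cite{blokhuis}: {\it in the projective plane over $\mathbb{F}$, $d$ an odd prime, a set of
fewer than $3(d+1)/2$ points that meets every line contains a line.}

Let $|w|$ be the sum of $w$ over all points. Each point lies in $d^2+d+1$ planes. Summing
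Eq.(\ref{tight}) over all $P$ therefore gives $(d^2+d+1)|w|=\delta(d+1)(d^2+1)+d|w|$, or
\begin{equation}\label{total}
|w|=\delta(d+1).
\end{equation}
In particular $\delta\ge0$, and $w=0$ if $\delta=0$. Next let $L$ be a line. The planes
$P^\perp$ with $P\in L^\perp$ are the $d+1$ planes through $L$, and each point off $L$ lies in
exactly one of them. Summing Eq.(\ref{tight}) over these $P$ gives
$|w|+d\,w(L)=\delta(d+1)+d\,w(L^\perp)$, or
\begin{equation}\label{dual}
w(L)=w(L^\perp).
\end{equation}

We proceed by induction on $\delta$. Let $\delta>0$ and let $P$ be a point at which $w$ takes
its least positive value, $\mu$. Every line $L$ of the plane $P^\perp$ has $P\in L^\perp$, so
$w(L)>0$ by Eq.(\ref{dual}). Thus the points of $P^\perp$ with $w>0$ meet every line of this
plane. By Eq.(\ref{tight}) their number is at most
\begin{equation}
\frac{\delta+d\mu}{\mu}\;\le\;d+\delta\;<\;\frac{3(d+1)}{2}.
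\end{equation}
By Blokhuis' theorem there is a line $L$ on all of whose points $w>0$.

If $L$ is isotropic, $w-1_L$ is non negative and obeys Eq.(\ref{tight}) with $\delta-1$. If it
is not, consider any $P'\in L^\perp$. The plane $P'^\perp$ contains $L$, so
$w(P'^\perp)\ge d+1>\delta$, and Eq.(\ref{tight}) gives $w(P')>0$. As $L$ and $L^\perp$ do not
meet, $w-1_L-1_{L^\perp}$ is non negative, and it obeys Eq.(\ref{tight}) with $\delta-2$. In
either case the induction hypothesis applies to the remainder. QED

\section*{Appendix B: A polynomial identity for weighted partitions}

We describe the line spanned by $u$ and $v$ by its Pl\"ucker coordinates
$p_{ij}=u_iv_j-u_jv_i$, which are defined up to a common factor. We arrange them as
\begin{equation}
x=(x_0,\dots,x_4)=(p_{13}-p_{24},\;p_{12},\;p_{34},\;p_{14},\;p_{23}),\qquad
r=p_{13}+p_{24}=[u,v].
\end{equation}
On $\mathbb{F}^5$ we use the nondegenerate scalar product
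\begin{equation}
x\cdot x'=x_0x_0'+2\,(x_1x_2'+x_2x_1'+x_3x_4'+x_4x_3'),\qquad Q(x)=x\cdot x .
\end{equation}
The Laplace expansion reads $2\det(u,v,u',v')=x\cdot x'-rr'$. Hence every line has
$Q(x)=r^2$, and
\begin{equation}\label{meet}
(x,r)\hbox{ meets }(x',r')\quad\Longleftrightarrow\quad x\cdot x'=rr'.
\end{equation}

An isotropic line has coordinates $(s,0)$ with $Q(s)=0$. For a non isotropic $L$ choose bases
$u,v$ of $L$ and $u',v'$ of $L^\perp$ with $[u,v]=[u',v']=1$. The bivector
$u\wedge v+u'\wedge v'$ is the same for all symplectic bases of $\mathbb{F}^4$. In terms of the
unit vectors it equals $e_1\wedge e_3+e_2\wedge e_4$, which has $x=0$. So the pair
$L,L^\perp$ has coordinates $(a,1)$ and $(-a,1)$, with $Q(a)=1$. With such a pair we associate
the form (homogeneous polynomial) of degree $d-1$
\begin{equation}\label{Y}
Y_a(x)=\sum_{j=0}^{k}Q(x)^j\,(a\cdot x)^{d-1-2j},\qquad k\equiv\frac{d-1}{2}.
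\end{equation}

Let a weighted partition have isotropic members $(s,0)$ of weights $c_s$, and $n$ non
isotropic pairs $(\pm a_i,1)$ of weights $c_i$. We prove that, {\it as a polynomial over
$\mathbb{F}$ in five independent variables,}
\begin{equation}\label{identity}
\Phi(x)\equiv\sum_sc_s\,(s\cdot x)^{d-1}+2\sum_{i=1}^{n}c_i\,Y_{a_i}(x)=0 .
\end{equation}
(For unit weights, the values of Eq.(\ref{identity}) on $\mathbb{F}^5$ give known
congruences when $n\le1$: that of Ref.\cite{bgs} for $n=0$ and that of Ref.\cite{bm} for
$n=1$. See also Ref.\cite{debeule}.)

First let $(x,r)$ be the coordinates of a line $L'$. Summing the second relation in
Eq.(\ref{partition}) over all points, and then over the points of $L'$, gives
\begin{equation}
\sum_Lc(L)=d^2+1,\qquad\sum_Lc(L)\,1_L(L')=d+1 .
\end{equation}
A line that meets $L'$ shares 1 or $d+1$ points with it. So the total weight of the lines that
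do {\it not} meet $L'$ is zero modulo $d$. By Eq.(\ref{meet}) and Fermat's theorem this says
\begin{equation}
\sum_sc_s(s\cdot x)^{d-1}+\sum_ic_i\Big[(a_i\cdot x-r)^{d-1}+(a_i\cdot x+r)^{d-1}\Big]=0 .
\end{equation}
Since $\binom{d-1}{2j}=1$ modulo $d$ and $r^2=Q(x)$, the square bracket equals
$2Y_{a_i}(x)$. Thus $\Phi(x)=0$ whenever $x$ belongs to a line.

Now take the line spanned by $(1,0,M_{11},M_{12})$ and $(0,1,M_{21},M_{22})$. It has
\begin{equation}
x(M)=(M_{21}+M_{12},\;1,\;\det M,\;M_{22},\;-M_{11}).
\end{equation}
Each component has degree at most 1 in each entry of $M$. So $\Phi(x(M))$ has degree at most
$d-1$ in each entry. It vanishes for all $M$ over $\mathbb{F}$ and is therefore the zero
polynomial. Over the algebraic closure of $\mathbb{F}$ every $x$ with $x_1=1$ has the form
$x(M)$: choose $r$ with $r^2=Q(x)$ and put
\begin{equation}
M_{11}=-x_4,\quad M_{22}=x_3,\quad M_{21}=\frac{x_0+r}{2},\quad M_{12}=\frac{x_0-r}{2}.
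\end{equation}
Hence $\Phi$ vanishes identically on $x_1=1$. Being homogeneous, it is zero. QED

\section*{Appendix C: The number of non isotropic members}

We prove Lemma 2 in the notation of Appendix B. Put $t_i=a_i\cdot x$, and let $(a_1,1)$ be the
member singled out in the lemma. Then $c_1=1$, and by Eq.(\ref{meet}) $t_1(s)\ne0$ for every
isotropic member $s$. Suppose that the lemma fails. As $\gamma$ is even, this means
$2n\le\gamma$, and Eq.(\ref{gamma}) gives
\begin{equation}\label{budget}
m+2n-2\le k .
\end{equation}

All polynomials are over $\mathbb{F}$. Let $\mathcal{I}$ be the ideal generated by $Q$ and
$t_1$. Since $Q(a_1)=1$, the restriction of $Q$ to the hyperplane $t_1=0$ has rank 4 and is
irreducible. So $\mathcal{I}$ is a prime ideal: a product of polynomials outside $\mathcal{I}$
lies outside $\mathcal{I}$. The only linear forms in $\mathcal{I}$ are the multiples of $t_1$.

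For $b\in\mathbb{F}^5$ let $\partial_b=\sum_jb_j\,\partial/\partial x_j$. The substitution
$b\cdot x\rightarrow\partial_b$ turns each polynomial $f$ into a differential operator
$f(\partial)$ with constant coefficients, and it respects sums and products. For a form $f$ of
degree $k$,
\begin{eqnarray}
f(\partial)\,(s\cdot x)^{d-1}&=&(d-1)(d-2)\cdots(d-k)\;f(s)\,(s\cdot x)^{k},\label{power}\\
f(\partial)\,Q^k&=&2^kk!\;f+\hbox{a multiple of }Q .\label{Qk}
\end{eqnarray}
By linearity it suffices to check these for products of linear forms, where they follow from
$\partial_b(s\cdot x)=b\cdot s$ and $\partial_bQ=2\,b\cdot x$. The use of Eq.(\ref{power}) to
annihilate a sum of powers is the classical apolarity method \cite{ik}. The dimension count in
step (a) is modelled on the lower bound for spherical designs \cite{dgs}.

\medskip
a. {\it There is a form $F\notin\mathcal{I}$ of degree $k-(2n-2)$ that vanishes at all the
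isotropic members.} The forms of degree $m$, taken modulo the multiples of $Q$, make up a space
of dimension
\begin{equation}
\binom{m+4}{4}-\binom{m+2}{4}=\frac{(m+1)(m+2)(2m+3)}{6}\;\ge\;d^2+d .
\end{equation}
Since $Q(s)=0$, each isotropic member imposes one linear condition on this space, and there are
fewer than $d^2+d$ of them. So some form of degree $m$ vanishes at all the $s$ and is not a
multiple of $Q$. Let $F_0$ be a form of least degree with these two properties. If
$F_0=t_1F'+QF''$ with forms $F',F''$, then $F'$ is not a multiple of $Q$, and it vanishes at all
the $s$ because $t_1(s)\ne0$. This contradicts the choice of $F_0$. Hence
$F_0\notin\mathcal{I}$. By Eq.(\ref{budget}) its degree is at most $k-(2n-2)$. We obtain $F$ on
multiplying $F_0$ by a suitable power of a linear form outside $\mathcal{I}$.

\medskip
b. {\it The forms $Y_a$ have a common second derivative:}
\begin{equation}\label{common}
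\partial_a^2\,Y_a=Q^{k-1}\qquad\hbox{whenever }Q(a)=1 .
\end{equation}
With $t=a\cdot x$ we have $\partial_at=1$ and $\partial_aQ=2t$, so $\partial_a(Q-t^2)=0$. We sum
the geometric series in Eq.(\ref{Y}) and differentiate twice, using $d=0$ and $2k=-1$ in
$\mathbb{F}$:
\begin{eqnarray}
(Q-t^2)\,Y_a&=&Q^{k+1}-t^{d+1},\nonumber\\
(Q-t^2)\,\partial_aY_a&=&t\,Q^{k}-t^{d},\nonumber\\
(Q-t^2)\,\partial_a^2Y_a&=&Q^{k}-t^2Q^{k-1}.
\end{eqnarray}
Cancelling the nonzero polynomial $Q-t^2$ gives Eq.(\ref{common}).

\medskip
c. {\it Reduction to a single $Y$.} Define two forms of degree $2n-2$,
\begin{equation}
G=\prod_{j=2}^{n}t_j^2,\qquad H=\sum_{i=1}^{n}c_i\prod_{j\ne i}t_j^2 ,
\end{equation}
with $G=H=1$ if $n=1$. For $i\ge2$ the operator $G(\partial)$ contains the factor
$\partial_{a_i}^2$, and $\partial_{a_i}^2Y_{a_i}=\partial_{a_1}^2Y_{a_1}$ by
Eq.(\ref{common}). Therefore
\begin{equation}\label{merge}
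G(\partial)\sum_{i=1}^{n}c_i\,Y_{a_i}=H(\partial)\,Y_{a_1}.
\end{equation}
No $t_j$ with $j\ge2$ is a multiple of $t_1$. Otherwise $Q(a_j)=Q(a_1)=1$ would give
$a_j=\pm a_1$, and the two pairs would coincide. So $G\notin\mathcal{I}$. As $c_1=1$, the
difference $H-G$ is a multiple of $t_1$, and $H\notin\mathcal{I}$ as well.

\medskip
d. {\it The contradiction.} Apply the operator $(FG)(\partial)$, of order $k$, to
Eq.(\ref{identity}). The sum over $s$ is annihilated, by Eq.(\ref{power}) and step (a). By
Eq.(\ref{merge}) what remains is
\begin{equation}\label{last}
0=(FH)(\partial)\,Y_{a_1}=\sum_{j=0}^{k}(FH)(\partial)\,\big(Q^j\,t_1^{\,2k-2j}\big).
\end{equation}
The product $Q^jt_1^{2k-2j}$ lies in the power $\mathcal{I}^{\,2k-j}$ of the ideal, and each
derivative lowers this exponent by at most 1. Since $FH$ has degree $k$, all the terms of
Eq.(\ref{last}) with $j<k$ lie in $\mathcal{I}$. By Eq.(\ref{Qk}) the term $j=k$ equals
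$2^kk!\,FH$ modulo $\mathcal{I}$. As $k<d$, the factor $2^kk!$ is not zero in $\mathbb{F}$, and
so $FH\in\mathcal{I}$. But $\mathcal{I}$ is prime and contains neither $F$ nor $H$. QED

\end{document}
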